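\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Lam}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\ms}[1]{\mathsf{#1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

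\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Long time existence and instability]{Long time existence and instability for a Boussinesq-like system over steep topography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract}.
We study Chazel's Boussinesq-like system for long surface waves over a bottom whose amplitude and slope are both of order one. In this regime, existence on the time scale $O(1/\e)$ was known only in $1D$, for one special family of coefficients. We prove the following for smooth bottoms.
\begin{itemize}
\item[1).] \textbf{Generic coefficients, $1D$ and $2D$.} Solutions exist on the time scale $O(1/\e)$, without loss of derivatives, whenever $b_1<0$ and $c_1<0$. This covers almost every linearly well-posed member of the family. No symmetry of the system is assumed, and no smallness or decay of $\na h$.
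\item[2).] \textbf{All coefficients, $1D$.} We find a necessary and sufficient condition on the coefficients for long time existence with uniform bounds over all localized bottoms.
\item[3).] \textbf{Instability.} Linear well-posedness over a flat bottom is not sufficient. In particular, the KdV--KdV member of the family has uniform bounds over localized bottoms in $1D$, but not over a conical bottom in $2D$.
\end{itemize}

\section{Introduction}

\subsection{The Boussinesq-like system over a steep bottom}

Let $\e\ll1$ measure both the nonlinearity and the shallowness of the waves, and put $\nu=\e/2$. Let $h(x)$, $x\in\R^n$, $n=1,2$, be the depth at rest. Chazel \cite{Ch} derived the following system for the velocity variable $V$ and the elevation $\eta$:
\begin{equation}\label{sys}
\cA\,\p_tV+\cB\eta+\nu F_h=0,\qquad \cD\,\p_t\eta-\cC^*V+\nu f_h=0 .
\end{equation}
The star denotes the $L^2$ adjoint. The linear operators are
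\begin{gather*}
\cA V=V-\nu\na\bigl(a_1h^2\na\cdot V+a_2h\na h\cdot V\bigr),\qquad
\cD\eta=\eta-\nu\na\cdot\bigl(d_1h^2\na\eta+d_2h\eta\na h\bigr),\\
\cB=\cG[b_1,b_2,b_3,b_4],\qquad \cC=\cG[c_1,-c_2,-c_3,c_4],
\end{gather*}
where
\begin{align*}
\cG[p_1,p_2,p_3,p_4]\eta=\sqrt h\na\eta+\nu\bigl[&p_1\sqrt h\na\na\cdot(h^2\na\eta)+p_2\sqrt h\na(h\na h\cdot\na\eta)\\
&+p_3\na h\,\na\cdot(h^{3/2}\na\eta)+p_4\sqrt h\,\na h\,(\na h\cdot\na\eta)\bigr].
\end{align*}
The nonlinear terms are
\[
F_h=\frac1{\sqrt h}\Bigl[\eta\na\eta+\tfrac12\na|V|^2+V\cdot\na V+V\na\cdot V+\frac1h\bigl(\tfrac12(V\cdot\na h)V-|V|^2\na h\bigr)\Bigr],
\qquad f_h=\na\cdot\Bigl(\frac{\eta V}{\sqrt h}\Bigr).
\]
The coefficients depend on $(\lambda_1,\lambda_2,\mu,\theta)\in\R^3\times[0,1]$. We take them as in \cite{LSX}:
\begin{equation}\label{coef}
\begin{aligned}
a_1&=(1-\theta^2)(1-\lambda_1), & b_1&=\lambda_1(1-\theta^2), & c_1&=\mu(\theta^2-\tfrac13),\\
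a_2&=2(1-\theta)(1-\lambda_2), & b_2&=2\lambda_2(1-\theta)-\tfrac32b_1, & c_2&=\mu(\tfrac32\theta^2-\tfrac76),\\
d_1&=(1-\mu)(\theta^2-\tfrac13), & b_3&=\tfrac12b_1, & c_3&=-\tfrac12\theta^2+2\theta-\tfrac76,\\
d_2&=(1-\mu)(\tfrac32\theta^2-\tfrac76),\quad & b_4&=\lambda_2(1-\theta)-\tfrac12b_1,\quad & c_4&=-\tfrac12(\theta-2)^2 .
\end{aligned}
\end{equation}
We always assume that the parameters are \emph{admissible}, meaning that they satisfy the usual condition for linear well-posedness over a flat bottom:
\begin{equation}\label{adm}
a_1\ge0,\quad d_1\ge0,\quad\text{and either}\quad b_1\le0,\ c_1\le0\quad\text{or}\quad b_1=c_1>0 .
\end{equation}

Nonlinear and dispersive effects become visible at times of order $1/\e$, so one needs solutions that stay bounded that long. For the $abcd$ systems of \cite{BCS,BCL} over a flat bottom, we refer to \cite{SX,SWX,Bu}.

Over large topography, long time results are due to Bresch and M\'etivier \cite{BM} for the shallow water equations and to M\'esognon-Gireau \cite{MG} for a modified Boussinesq--Peregrine system. Fradin and Melinand \cite{FM} recently treated the water waves equations. On the other hand, L{\o}vholt and Pedersen \cite{LP} found numerically that several Boussinesq models are unstable over steep bottoms.

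For \eqref{sys} itself, Chazel \cite{Ch} treated a fully symmetric case with $\na h=O(\e)$. The closest work is that of Li, Saut and Xu \cite{LSX}, who reach the time $O(1/\e)$ in two situations:
\begin{itemize}
\item $\na h=O(\e)$, $a_1,d_1>0$ and $b_1=c_1$, with moreover $a_2=0$ and $b_3=-c_3$ if $n=2$;
\item $\na h=O(1)$, $n=1$, $a_1>0$, $a_2=d_1=d_2=0$, $b_1=c_1<0$ and $b_2+b_3+c_2+c_3=0$.
\end{itemize}
Both are sets of parameters of measure zero. We know of no long time result for \eqref{sys} with $n=2$ and $\na h=O(1)$, or with $b_1\neq c_1$. The natural question is whether \eqref{adm} alone suffices when $\na h=O(1)$. We show that the answer is yes for almost all parameters, and no for some.

\subsection{Main results}

We write $U=(V,\eta)$ and $U_0=U|_{t=0}$. Throughout, we assume that
\begin{equation}\label{H}
0<h_0\le h\le2,\qquad\text{all derivatives of $h$ are bounded.}
\end{equation}
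As in \cite{LSX}, $X^s_{\e^k}$ is the space $H^{s+k}$ with the norm $\|u\|_{X^s_{\e^k}}^2=\|u\|_{H^s}^2+\e^k\|u\|_{H^{s+k}}^2$. Let $\alpha,\beta,\gamma,\kappa\in\{0,1\}$ be the degrees of the polynomials
\[
\sA=1+a_1z,\qquad \sB=1-b_1z,\qquad \sC=1-c_1z,\qquad \sD=1+d_1z,
\]
and put
\[
m=\beta+\gamma-\alpha-\kappa,\qquad j=\alpha+\gamma-\beta-\kappa .
\]
If $b_1,c_1<0$, then $a_1>0$. In that case $m=j=0$ if $d_1>0$, and $m=j=1$ if $d_1=0$.

\begin{theorem}[Long time existence with $\na h=O(1)$]\label{T1}
Let $n=1,2$, let the parameters be admissible with $b_1<0$ and $c_1<0$, and let $h$ satisfy \eqref{H}. Let $s\ge n+1$ and $k\ge j$ be integers, and put $\cH=(X^s_{\e^{k+j}})^n\times X^s_{\e^k}$.

For every $R>0$ there exist $T,\e_0>0$ such that, if $0<\e\le\e_0$ and $\|U_0\|_\cH\le R$, then \eqref{sys} has a unique solution $U\in C([0,T/\e];\cH)$. Moreover
\[
\max_{0\le t\le T/\e}\|U(t)\|_\cH\le C\|U_0\|_\cH .
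\]
The constants $T,\e_0,C$ are independent of $\e$. They depend on $h$ only through $h_0$ and the bounds on finitely many derivatives.
\end{theorem}

To describe the other parameters, we say that \eqref{sys} has the \emph{long time property} (LT) over $h$ if the following holds for some $s\geq2$.
\begin{quote}
For every $R>0$ there exist $T,C,\e_0>0$ such that, if $0<\e\le\e_0$ and $\|U_0\|_{H^s}\le R$, there is a solution $U\in C([0,T/\e];H^2)$ with $\|U(t)\|_{H^2}\le C\|U_0\|_{H^s}$.
\end{quote}
Thus (LT) allows any finite loss of derivatives.

When a leading dispersive coefficient vanishes, a term proportional to $\na h$ takes over. We record these terms by the four \emph{defects}
\[
e_a=(1-\alpha)a_2,\quad e_b=(1-\beta)(b_2+b_3),\quad e_c=(1-\gamma)(c_2+c_3),\quad e_d=(1-\kappa)d_2,
\]
and we introduce the condition
\begin{equation}\label{N}
e_a=e_b=e_c=e_d=0,\qquad\text{or}\qquad a_1d_1>0\ \text{ and }\ e_b+e_c=0 .
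\end{equation}

\begin{theorem}[The whole range in $1D$]\label{T2}
Let $n=1$, and assume \eqref{adm}, \eqref{H} and \eqref{N}. If $b_1=c_1>0$, assume also that $|h'|+|h''|\le C\langle x\rangle^{-1-\varrho}$ for some $\varrho>0$. Then {\rm(LT)} holds. If moreover $m\ge0$, existence, uniqueness and the estimate of Theorem \ref{T1} hold for all integers $s,k\ge2$.
\end{theorem}

\begin{theorem}[Instability]\label{T3}
Assume \eqref{adm} and \eqref{H}. Then {\rm(LT)} fails in each of the following cases.
\begin{enumerate}
\item $n=1,2$, condition \eqref{N} fails, and $h=h(x_1)$ equals $1+x_1^2/2$ near $x_1=0$. Except for two values of $(\lambda_1,\lambda_2,\mu,\theta)$, one may take any nonconstant $h(x_1)$.
\item $n=2$, $b_1=c_1>0$, $c_3>0$, and $h(x)=|x|$ on some open annulus centered at the origin.
\end{enumerate}
\end{theorem}

Together, Theorems \ref{T2} and \ref{T3} give a complete answer in $1D$: \emph{an admissible system has {\rm(LT)} over every $h$ with $h-1$ compactly supported if and only if \eqref{N} holds.}

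\begin{remark}
(1). The admissible parameters not covered by Theorem \ref{T1} satisfy $b_1c_1(b_1-c_1)=0$, so they form a null set. When $d_1>0$ one can take $k=0$, so that $\cH=H^s$. The full gradient of $V$ is controlled in $2D$.

(2). The choice $n=1$, $d_1=0$, $s=k=2$ gives the spaces of the second result of \cite{LSX}, without its three relations on $a_2$, $b_1-c_1$ and $b_2+b_3+c_2+c_3$. We require more derivatives of $h$ than \cite{LSX} does.

(3). The KdV--KdV system, $\lambda_1=\lambda_2=\mu=1$ and $\theta^2=2/3$, falls under both Theorem \ref{T2} and Theorem \ref{T3}(2).

(4). Theorem \ref{T3} rules out uniform bounds. It does not assert blow-up. In $2D$, we do not decide the parameters satisfying \eqref{N} for which $b_1c_1=0$, or for which $b_1=c_1>0$ and $c_3\le0$.
\end{remark}

\subsection{Difficulties and strategies}

At frequencies $|\xi|\sim\e^{-1/2}$, the non-symmetric linear terms of \eqref{sys} have size one. We need an energy whose growth rate is $O(\e)$, so two further orders must be gained in the symbolic calculus.

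\smallskip
\noindent$\bullet$ \textbf{The linear part.} The error of size one is removed by a weight that solves a transport equation along the rays. The system depends on the frequency through $z=\nu h^2|\xi|^2$, and so this equation has an explicit global solution even when rays are trapped. The weight plays the role of the shoaling coefficient of coastal engineering \cite{MS}. The error of size $\sqrt\e$ has a real symbol and can be removed algebraically.

At bounded frequencies the calculus gains nothing. There we use a symmetrizer that is exact for $\e=0$, built from powers of the wave operator and from the vorticity. This last idea is a variant of the use of time derivatives in \cite{BM,MG,LSX}.

\smallskip
\noindent$\bullet$ \textbf{The nonlinear part.} We perturb the symmetrizer by $O(\e)$. In $1D$ the perturbation is of the kind used in \cite{SX}. In $2D$ it comes from the classical construction by spectral projections \cite{Me}.

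\smallskip
\noindent$\bullet$ \textbf{Degenerate parameters.} If the dispersion relation is bounded, frequencies can drift, and we use a norm that tolerates the drift. If the phase velocity vanishes at some frequency, we use in $1D$ a positive commutator with a weight of Doi's type \cite{Doi}. The instabilities follow from WKB constructions in the spirit of Lax \cite{Lax}.

\section{Preliminary}

\subsection{Notations}

We put $\delta=\sqrt\nu$ and take $\delta$ small. Constants, including those implicit in $\lesssim$ and $\sim$, are independent of $\delta$ unless we say otherwise. Let
\[
\jx=(1+|\xi|^2)^{1/2},\qquad \Lam=\langle\delta\xi\rangle,\qquad \Lam_*=\langle\delta^3\xi\rangle,\qquad z=\nu h(x)^2|\xi|^2,\qquad m_+=\max(m,0).
\]
A \emph{weight} is a product of real powers of $\jx$, $\Lam$ and $\Lam_*$. We set $\|u\|_{H(w)}=\|w(D)u\|_{L^2}$. An operator is $O(w)$ if it maps $H(ww')$ to $H(w')$ uniformly in $\delta$, for every weight $w'$.

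For operators, $\re P=(P+P^*)/2$. For symbols, $\re$ and $\im$ are taken entrywise. We fix a smooth function $\chi(\xi)$ equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$.

The class $S(w)$ consists of the $\delta$-dependent, possibly matrix-valued symbols with $|\p_x^k\p_\xi^l\ms f|\le C_{kl}\,w\jx^{-|l|}$. We denote by $\Op$ the Weyl quantization and by $\#$ the corresponding product. We put $\{\ms f,\ms g\}=\p_\xi\ms f\cdot\p_x\ms g-\p_x\ms f\cdot\p_\xi\ms g$.

Our weights are uniformly admissible for the metric $dx^2+\jx^{-2}d\xi^2$. Hence the following facts from \cite[\S\S18.5--18.6]{Ho} hold uniformly in $\delta$. If $\ms f\in S(w)$ and $\ms g\in S(w')$, then $\Op\ms f$ is $O(w)$, $(\Op\ms f)^*=\Op\ms f^*$, and
\begin{equation}\label{moyal}
\ms f\#\ms g=\ms f\ms g+\tfrac1{2i}\{\ms f,\ms g\}+\beta_2(\ms f,\ms g)+\beta_3(\ms f,\ms g).
\end{equation}
Here $\beta_l$ is a continuous bilinear map into $S(ww'\jx^{-l})$, and $\beta_2$ is a bidifferential operator with real coefficients. If $\ms f\in S(\jx)$ is Hermitian and nonnegative, then $\Op\ms f\ge-C$ (the sharp G{\aa}rding inequality).

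We need two refinements of $S(w)$, for $w=\jx^p\Lam^q$.
\begin{itemize}
\item $\dot S(w)$ is the set of $\ms f\in S(w)$ for which there is a symbol $\ms f^\circ\in S(\jx^p)$, independent of $\delta$, with $\ms f-\ms f^\circ\in\nu S(\jx^{p+2}\Lam^N)$ for some $N$. Thus $\ms f^\circ$ is the value of $\ms f$ at $\nu=0$.
\item $S_\R(w)$ is the set of $\ms f\in\dot S(w)$ with $\im\ms f\in\dot S(w\jx^{-1})$. For such $\ms f$, we write $\ms f\simeq(\ms f_0,\ms f_1)$ if $\ms f_0,\ms f_1$ are real and
\[
\re\ms f-\ms f_0\in\dot S(w\jx^{-2}),\qquad \im\ms f-\ms f_1\in\dot S(w\jx^{-3}).
\]
Identities for $\ms f_0$ and $\ms f_1$ are understood modulo these errors.
\end{itemize}
For example, a real smooth function $g(h,z)$ that is a symbol of order $q$ in $z\geq0$ belongs to $S_\R(\Lam^{2q})$.

\subsection{Technical lemmas}

\begin{lemma}\label{calc}
\begin{enumerate}
\item If $\ms f\in S_\R(w)$ and $\ms g\in S_\R(w')$, then $\ms f\#\ms g\in S_\R(ww')$, $(\ms f\#\ms g)^\circ=\ms f^\circ\#\ms g^\circ$, and
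\[
\ms f\#\ms g\simeq\bigl(\ms f_0\ms g_0,\ \ms f_0\ms g_1+\ms f_1\ms g_0-\tfrac12\{\ms f_0,\ms g_0\}\bigr).
\]
\item If $\ms f\in\dot S(w\jx^{-2})$ and $\ms f^\circ=0$, then $\ms f\in\nu S(w\Lam^{-2})$.
\item Let $P=1-\nu P'$, where $P'=p(x)\Delta+(\text{lower order terms})$ is scalar, has real $C_b^\infty$ coefficients independent of $\nu$, and $\inf p>0$. For small $\delta$, $P$ is invertible and $P^{-1}\in\Op S_\R(\Lam^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Every bilinear map $B$ satisfies $B(\ms f,\ms g)-B(\ms f^\circ,\ms g^\circ)=B(\ms f-\ms f^\circ,\ms g)+B(\ms f^\circ,\ms g-\ms g^\circ)$. So \eqref{moyal} holds in the dotted classes. Now take real and imaginary parts.

(2). Where $\delta|\xi|\le1$ we have $\Lam\sim1$, and the bounds come from the definition of $\dot S$. Where $\delta|\xi|\ge1$ we have $\jx^{-2}\sim\nu\Lam^{-2}$.

(3). The operator $P$ is semiclassically elliptic with parameter $\delta$. By the parametrix construction and Beals' theorem \cite[Chapters 4, 8, 9]{Zw}, it is invertible for small $\delta$, and the symbol of its inverse is $q(x,\delta\xi;\delta)$ with $q$ bounded in $S^{-2}_{1,0}$. This symbol lies in $S(\Lam^{-2})$. It lies in $\dot S(\Lam^{-2})$ because $P^{-1}-1=\nu P^{-1}P'$. Applying \eqref{moyal} to $PP^{-1}=1$ shows that it equals the real symbol $(1+\nu p|\xi|^2)^{-1}$ modulo $\dot S(\Lam^{-2}\jx^{-1})$.
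\end{proof}

For $r=0,1$, let $\Gamma_r(w)$ be the class of symbols with $\|\p_\xi^l\ms f(\cdot,\xi)\|_{W^{r,\infty}}\le C_l\,w\jx^{-|l|}$. Let $T_{\ms f}$ be the paradifferential operator defined by a real, even Littlewood--Paley decomposition $(\Delta_q)$. Put $\Rem(u,v)=uv-T_uv-T_vu$.

\begin{lemma}\label{para}
\begin{enumerate}
\item If $\ms f\in\Gamma_0(w)$, then $T_{\ms f}=O(w)$. If $\ms f\in\Gamma_1(w)$ and $\ms g\in\Gamma_1(w')$, then
\[
T_{\ms f}T_{\ms g}-T_{\ms f\ms g}=O(ww'\jx^{-1}),\qquad T_{\ms f}^*-T_{\ms f^*}=O(w\jx^{-1}).
\]
If $\ms f\in S(w)$, then $\Op\ms f-T_{\ms f}=O(w\jx^{-1})$.
\item If $w(\xi)\langle\xi'\rangle^{n/2}\lesssim w'(\xi')w''(\xi')$ for $|\xi|\le|\xi'|$, then $\|\Rem(u,v)\|_{H(w)}\lesssim\|u\|_{H(w')}\|v\|_{H(w'')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). For powers of $\jx$, this is the usual paradifferential calculus \cite[Chapters 5, 6]{Me}. Paradifferential operators and their adjoints send a dyadic shell into boundedly many neighboring shells. On these shells each weight is comparable to a constant. Apply the usual calculus to the symbols cut off to these shells and divided by these constants, and sum by almost orthogonality. For the last claim, $\Op\ms f-\ms f(x,D)\in\Op S(w\jx^{-1})$, and $\ms f(x,D)-T_{\ms f}$ is uniformly smoothing.

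(2). Apart from finitely many low frequency terms, $\Rem(u,v)$ is a sum of products $\Delta_qu\,\Delta_{q'}v$ with $|q-q'|$ bounded. Each has its spectrum in $|\xi|\lesssim2^q$. Use Bernstein's inequality on one factor, then the Cauchy--Schwarz inequality in $q$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We include in this section what is common to Theorems \ref{T1} and \ref{T2}. So we assume that either $n=2$ and $b_1,c_1<0$, or $n=1$ and \eqref{N} holds.

\subsection{Reduction of the system}

We first record three consequences of \eqref{coef}, \eqref{adm} and \eqref{N}.
\begin{itemize}
\item If $c_1\ne0$, all defects vanish. Then $a_1=0$ gives $\cA=1$, $d_1=0$ gives $\cD=1$, and $b_1=0$ gives $\cB=\sqrt h\na$.
\item If $c_1=0$, then $a_1,d_1>0$. To see this, we may assume that all defects vanish. For $\theta^2=1/3$ one has $e_c+e_d=2\theta-2\neq0$. So $\theta^2\neq1/3$, $\mu=0$ and $d_1>0$. Then $c_3=e_c=0$ forces $\theta<1$, and $a_1\ge1-\theta^2>0$.
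\item If $a_1=d_1=0$, then $b_1=c_1=1/3$. Hence $|\beta-\gamma|\le\alpha+\kappa$ in all cases. It follows that
\begin{equation}\label{jm}
-2\kappa\le j\le2\alpha,\qquad m\le2,\qquad m>0\ \Rightarrow\ \beta=\gamma=1 .
\end{equation}
\end{itemize}

Write $\cA=1-\nu\na\cT$, where $\cT V=a_1h^2\na\cdot V+a_2h\na h\cdot V$, and let $P=1-\nu\cT\na$. By Lemma \ref{calc}(3), $P^{-1}\in\Op S_\R(\Lam^{-2\alpha})$ and $\cD^{-1}\in\Op S_\R(\Lam^{-2\kappa})$. Moreover
\begin{equation}\label{Ainv}
\cA^{-1}=1+\nu\na P^{-1}\cT\in\Op S_\R(1),\qquad \cA^{-1}\na=\na P^{-1}.
\end{equation}
For $n=1$ we also have $\cA^{-1}\in\Op S_\R(\Lam^{-2\alpha})$. System \eqref{sys} becomes
\begin{equation}\label{red}
\p_tU+\cL U+\nu\begin{pmatrix}\cA^{-1}F_h\\ \cD^{-1}f_h\end{pmatrix}=0,\qquad
\cL=\begin{pmatrix}0&X\\-Y^*&0\end{pmatrix},\quad X=\cA^{-1}\cB,\quad Y=\cC(\cD^*)^{-1}.
\end{equation}

With the convention that $\sB/\sC=1$ when $b_1=c_1$, define
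\begin{gather*}
\vartheta(z)=\Bigl(\frac{\sB\sD}{\sA\sC}\Bigr)^{1/2}\sim\Lam^{-j},\qquad \ms c(z)=\frac{\sB}{\sA\vartheta},\qquad \varpi=\frac{\na h\cdot\xi}{\sqrt h},\\
Q(z)=\frac{a_2-a_1/2}{\sA}+\frac{b_2+b_3+b_1/2}{\sB}+\frac{c_2+c_3-c_1/2}{\sC}+\frac{d_2-d_1/2}{\sD}.
\end{gather*}
The phase velocity is $\sqrt h\,\ms c$. For any functions $f(z)$ and $G(h,z)$, the chain rule gives
\begin{equation}\label{bracket}
\xi\cdot\{\sqrt h f\xi,G\}=|\xi|\{\sqrt hf|\xi|,G\}=\varpi\bigl[(f+2zf')\,h\p_hG+zf\,\p_zG\bigr].
\end{equation}

\begin{lemma}\label{symb}
Let $c_1\neq0$. Then $X=i\Op\ms x$ and $Y=i\Op\ms y$, with $\ms x\in S_\R(\jx\Lam^{m-j})$ and $\ms y\in S_\R(\jx\Lam^{m+j})$. These symbols satisfy
\[
\ms x_0=\vartheta\sqrt h\,\ms c\,\xi,\qquad \ms y_0=\vartheta^{-1}\sqrt h\,\ms c\,\xi,\qquad
\xi\cdot(\vartheta^{-1}\ms x_1-\vartheta\ms y_1)=\varpi\,z\,\ms c\,Q .
\]
\end{lemma}

\begin{proof}
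Note that $m-j=2\beta-2\alpha$ and $m+j=2\gamma-2\kappa$. Lemma \ref{calc} gives the class of $\ms y$, and that of $\ms x$ when $n=1$.

For $n=2$ we use \eqref{coef}, which gives
\[
\cB=(1+\nu\na\cT')\sqrt h\na,\qquad \cT'V=b_1h^2\na\cdot V+2\lambda_2(1-\theta)h\na h\cdot V .
\]
By \eqref{Ainv}, $X=\bigl(1+\nu\na P^{-1}(\cT+\cT')\bigr)\sqrt h\na$. So $\ms x\in S_\R(\jx)$, as claimed.

A direct computation shows that the Weyl symbol $\ms g$ of $-i\cG[p_1,\dots,p_4]$ satisfies
\[
\ms g_0=\sqrt h(1-p_1z)\xi,\qquad \xi\cdot\ms g_1=\varpi\bigl(\tfrac14+(\tfrac{p_1}4+p_2+p_3)z\bigr).
\]
The symbol $\ms a$ of $\cA$ has $\ms a_0=\mathrm{Id}+\nu a_1h^2\xi\xi^T$ and $\xi^T\ms a_1\xi=-\nu a_2h|\xi|^2\na h\cdot\xi$. The symbol of $\cD^*$ is $\simeq(\sD,\nu d_2h\na h\cdot\xi)$.

Apply Lemma \ref{calc}(1) to $\cA X=\cB$ and to $Y\cD^*=\cC$. This gives $\ms x_0=\sqrt h(\sB/\sA)\xi$ and $\ms y_0=\sqrt h(\sC/\sD)\xi$. Since $\xi\cdot\{\ms a_0,\ms x_0\}=\xi\cdot\{\sA,\ms x_0\}$, it also gives, by \eqref{bracket},
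\begin{align*}
\sA\,\xi\cdot\ms x_1&=\varpi\Bigl[\tfrac14+\bigl(\tfrac{b_1}4+b_2+b_3\bigr)z+\bigl(a_2-\tfrac{a_1}2\bigr)z\,\sB/\sA\Bigr],\\
\sD\,\xi\cdot\ms y_1&=\varpi\Bigl[\tfrac14+\bigl(\tfrac{c_1}4-c_2-c_3\bigr)z-\bigl(d_2-\tfrac{d_1}2\bigr)z\,\sC/\sD\Bigr].
\end{align*}
Multiply the first line by $\ms c/\sB=1/(\sA\vartheta)$ and the second by $\ms c/\sC=\vartheta/\sD$, and subtract.
\end{proof}

\subsection{A symmetrizer for the linear part}

Given a weight $w$, put $w_1=w\Lam^j$, $w_2=w$ and $W=\diag(w_1\mathrm{Id},w_2)$. Define
\[
\cH(w)=H(w_1)^n\times H(w_2),\qquad L=W(D)\cL W(D)^{-1},\qquad
\ell=W\begin{pmatrix}0&\ms x_0\\ \ms y_0^T&0\end{pmatrix}W^{-1}.
\]
Here $\ms x_0,\ms y_0$ are given by the formulas of Lemma \ref{symb}, also when $c_1=0$. Then $\ell\in S(\jx\Lam^m)$ and
\begin{equation}\label{Lell}
L-i\Op\ell\in\Op S(\Lam^{m_+}).
\end{equation}
For $c_1\ne0$ this follows from Lemma \ref{symb}. For $c_1=0$ it is checked in Section \ref{c0}.

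\begin{defi}\label{good}
The weight $w$ is \emph{good} if, for small $\delta$, there are a self-adjoint operator $\Sigma$ on $L^2$ and a real symbol $\sigma=\diag(\sigma_1\mathrm{Id},\sigma_2)\in S(1)$ such that:
\begin{itemize}
\item[(a)] $C^{-1}\le\Sigma\le C$ and $\re(\Sigma L)\ge-C\nu$;
\item[(b)] $\sigma\ell$ is symmetric and $\Sigma-\Op\sigma\in\Op S(\jx^{-1})$. When $c_1=0$, we allow an additional term in $\nu\Op S(1)$.
\end{itemize}
\end{defi}

The symbol $\sigma$ will come from a transport equation for the vector field
\[
\ms H=(\ms c+2z\ms c')\,h\p_h+z\ms c\,\p_z .
\]

\begin{lemma}\label{transport}
Let $c_1\ne0$ and let $s\ge2$ be an integer. There is a smooth function $g>0$ on $[h_0,2]\times[0,\infty)$, with $g(h,0)=1$, which is an elliptic symbol of some order $q$ in $z$, such that $\Theta=(h|\xi|^2)^sg=\nu^{-s}(z/h)^sg$ solves
\[
\ms H\Theta+z\,\ms c\,Q\,\Theta=0 .
\]
If $m\ge0$, then $q\in\R$ can be prescribed. If $m<0$, one can take $q=q_0-s$ with $q_0$ independent of $s$.
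\end{lemma}

\begin{proof}
The function $I=z\ms c^2/h$ satisfies $\ms HI=0$. The defects vanish, so $Q$ is a linear combination of the logarithmic derivatives of $\sA,\sB,\sC,\sD$. Hence some product $G(z)$ of real powers of $\sA,|\sB|,|\sC|,\sD$ solves $G'+QG=0$ with $G(0)=1$.

The zeros of $I$ are $z=0$ and, if $b_1=c_1>0$, $z_0=1/b_1$. Choose small intervals $O_0\ni0$ and $O_1\ni z_0$, open in $[0,\infty)$, with disjoint closures. Choose $\iota>0$ such that $I>2\iota$ at their nonzero endpoints. Let $\psi$ be smooth and positive on $(0,\infty)$, with $\psi(I)=I$ for $I\le\iota$ and $\psi(I)=1$ for $I\ge2\iota$.

Put $J_l=\psi(I)$ for $z\in O_l$, and $J_l=1$ elsewhere. If $c_1<0$, put $J_1=1$. Then $J_l$ is smooth and $\ms HJ_l=0$. Near $z_0$, both $G$ and $J_1$ are powers of $|\sB|$ times smooth positive functions. So $GJ_1^{p}$ is smooth and positive for a suitable $p$. For every $p'\in\R$, the function
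\[
g=(hJ_0/z)^s\,(1+I)^{p'}\,GJ_1^p
\]
has the required properties. If $m\ge0$, the factor $1+I$ is elliptic of order $m+1>0$, so $p'$ can be chosen to give any $q$. If $m<0$, take $p'=0$.
\end{proof}

\begin{prop}\label{linsym}
Let $c_1<0$, and let $s,q$ be as in Lemma \ref{transport}. Then $w=\jx^s\Lam^{q-j/2}$ is good.
\end{prop}

\begin{proof}
We look for an energy
\[
E=(\Op(\ms s_1)V\,|\,V)_{L^2}+(\Op(\ms s_2)\eta\,|\,\eta)_{L^2}
\]
with Hermitian symbols $\ms s_i\in S_\R(w_i^2)$. Along solutions of $\p_tU+\cL U=0$,
\begin{equation}\label{err}
\frac{dE}{dt}=-2\re\,(i\Op(\ms e)\eta\,|\,V)_{L^2},\qquad \ms e=\ms s_1\#\ms x-\ms y\#\ms s_2 .
\end{equation}
Write $\dot S_l=\dot S(w_1w_2\jx^{1-l}\Lam^m)$. We shall arrange that
\begin{equation}\label{goal}
\ms e\in\dot S_3,\qquad \ms e^\circ=0 .
\end{equation}
Since $m\le2$, Lemma \ref{calc}(2) then gives $\ms e\in\nu S(w_1w_2)$. Hence $|dE/dt|\lesssim\nu\|U\|_{\cH(w)}^2$.

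\smallskip
\textbf{Step 1. The first approximation.} Let $\ms d=\sqrt h\na$. Let $\ms rV=h\operatorname{curl}(V/\sqrt h)$ if $n=2$, and $\ms r=0$ if $n=1$. Since $\ms r\ms d=0$,
\begin{equation}\label{hodge}
(\ms d\ms d^*+\ms r^*\ms r)^s\,\ms d=\ms d\,(\ms d^*\ms d)^s .
\end{equation}
Let $\ms s_1^\circ$ and $\ms s_2^\circ$ be the Weyl symbols of $(\ms d\ms d^*+\ms r^*\ms r)^s$ and $(\ms d^*\ms d)^s$. These are real self-adjoint differential operators with the scalar principal symbol $(h|\xi|^2)^s$. Put
\[
\ms s_1=g\vartheta^{-1}\ms s_1^\circ\simeq(\Theta\vartheta^{-1}\mathrm{Id},\ \ms t),\qquad
\ms s_2=g\vartheta\,\ms s_2^\circ\simeq(\Theta\vartheta,\ 0),
\]
where $\ms t$ is real and antisymmetric. At $\nu=0$ we have $X=Y=\ms d$. So $\ms e^\circ=0$ by \eqref{hodge}.

Lemmas \ref{calc}(1) and \ref{symb} give $\ms e_0=0$ and
\[
\ms e_1=\Theta(\vartheta^{-1}\ms x_1-\vartheta\ms y_1)+\ms t\,\ms x_0+\tfrac12\{\ms x_0,\Theta\vartheta^{-1}\}+\tfrac12\{\ms y_0,\Theta\vartheta\}.
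\]
Here $\xi\cdot\ms t\,\ms x_0=0$. With $\omega=\sqrt h\,\ms c\,|\xi|$, Leibniz' rule gives
\[
\{\omega\vartheta,\Theta\vartheta^{-1}\}+\{\omega\vartheta^{-1},\Theta\vartheta\}=2\{\omega,\Theta\}.
\]
By \eqref{bracket} and Lemmas \ref{symb} and \ref{transport}, $\xi\cdot\ms e_1=\varpi(\ms H\Theta+z\ms cQ\Theta)=0$. Therefore
\begin{equation}\label{step1}
\re\ms e\in\dot S_2,\qquad \im\ms e\in\dot S_1,\qquad \xi\cdot\im\ms e\in\dot S_2,\qquad \ms e^\circ=0 .
\end{equation}

\textbf{Step 2. Two algebraic corrections.} Write $\ms x_0=\ms p\,\xi$. Since $b_1,c_1\le0$, the scalar symbol $\ms p\sim\Lam^{m-j}$ is elliptic. With $v=\im\ms e$, add to $\ms s_1$ the Hermitian symbol
\[
\tau_1=-\frac{i\chi}{\ms p|\xi|^2}\,(v\xi^T-\xi v^T)\in\dot S(w_1^2\jx^{-1}).
\]
It is purely imaginary, and $\tau_1\ms x_0=-iv$ modulo $\dot S_3$ by \eqref{step1}. By Lemma \ref{calc}(1), the new error has its real part $v'$ in $\dot S_2$ and its imaginary part in $\dot S_3$.

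Next add to $\ms s_1$ the real symmetric symbol
\[
\tau_2=-\frac{\chi}{\ms p|\xi|^2}\bigl(v'\xi^T+\xi v'^T-(v'\cdot\xi)\mathrm{Id}\bigr)\in\dot S(w_1^2\jx^{-2}).
\]
Since $\tau_2\ms x_0=-\chi v'$, the error now lies in $\dot S_3$. Also $\tau_1^\circ=\tau_2^\circ=0$. So \eqref{goal} holds.

\smallskip
\textbf{Step 3. Coercivity.} Put $\sigma_1=\Theta\vartheta^{-1}w_1^{-2}$ and $\sigma_2=\Theta\vartheta w_2^{-2}$. Then $\sigma\ell$ is symmetric, and $\sigma_i\sim1$ for $|\xi|\ge1$. G{\aa}rding's inequality, interpolation and $\Lam\le\jx$ give, for every $N$,
\[
E\ge c\|U\|_{\cH(w)}^2-C_N\|\Lam(D)^{-N}U\|_{L^2}^2 .
\]
Add $C_N\Lam^{-2N}$ to both $\ms s_1$ and $\ms s_2$. For large $N$, this term lies in $\dot S(w_i^2\jx^{-2})$. It changes $\ms e$ by a symbol in $\dot S(\jx\Lam^{2-2N})$ that vanishes at $\nu=0$. Since $s\ge2$, this class is contained in $\dot S_3$ for large $N$. So \eqref{goal} still holds, and now $E\sim\|U\|^2_{\cH(w)}$.

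The operator $\Sigma=W(D)^{-1}\diag(\Op\ms s_1,\Op\ms s_2)W(D)^{-1}$ satisfies Definition \ref{good}.
\end{proof}

\subsection{{\it A priori} energy estimate}

Write
\[
F_h=F'(V)+\tfrac12\na(h^{-1/2}\eta^2)-\tfrac12\eta^2\na h^{-1/2},
\]
where $F'$ is a sum of products $V_i\p^lV_{i'}$, $|l|\le1$, with $C_b^\infty$ coefficients. In $F_h$ and $f_h$, replace each product $uv$ of unknowns by $T_{\underline u}v+T_{\underline v}u$. This defines
\[
\cN(\underline U)U=\begin{pmatrix}
\cA^{-1}F'_{\underline V}V+\na P^{-1}\bigl(h^{-1/2}T_{\underline\eta}\eta\bigr)-\cA^{-1}\bigl(\na h^{-1/2}\,T_{\underline\eta}\eta\bigr)\\[2pt]
\cD^{-1}\na\cdot\bigl(h^{-1/2}(T_{\underline\eta}V+T_{\underline V}\eta)\bigr)
\end{pmatrix},
\]
where $F'_{\underline V}$ is the operator obtained from $F'$. System \eqref{red} then reads
\begin{equation}\label{paralin}
\p_tU+\cL U+\nu\cN(U)U=\nu\cR(U),
\end{equation}
where $\cR(U)$ collects the terms $\Rem(u,v)$.

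\begin{prop}\label{apriori}
Let $w$ be good. Let $\underline U$ be real, with $\|\underline U\|_{W^{1,\infty}}+\|\p_t\underline U\|_{L^\infty}\le K$ at all times. If $\e\le\e_0(K)$, every sufficiently regular solution of
\begin{equation}\label{lin}
\p_tU+\cL U+\nu\cN(\underline U)U=\nu G
\end{equation}
satisfies
\begin{equation}\label{linest}
\|U(t)\|_{\cH(w)}\le C_0e^{C_K\nu t}\Bigl(\|U(0)\|_{\cH(w)}+\nu\int_0^t\|G\|_{\cH(w)}\,dt'\Bigr),
\end{equation}
where $C_0$ is independent of $K$.
\end{prop}

\begin{proof}
Implicit constants in this proof may depend on $K$. Let $N=W(D)\cN(\underline U)W(D)^{-1}$.

\smallskip
\textbf{Step 1. The structure of $N$.} Leave aside the term containing $\na h^{-1/2}$ in the first row of $\cN$. The diagonal blocks of $N$ are $O(\jx)$. The off-diagonal blocks are $O(\jx\Lam^{j-2\alpha})$ and $O(\jx\Lam^{-j-2\kappa})$, hence $O(\jx)$ by \eqref{jm}. All these blocks have purely imaginary principal symbols.

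The term left aside is $O(1)$, unless $n=2$ and $m=j=1$. In that case, let $\Pi$ be the orthogonal projection onto $\xi$. The principal symbol of $\cA^{-1}$ is $(\mathrm{Id}-\Pi)+\sA^{-1}\Pi$. So this term equals $T_b+O(1)$, where
\[
b=-\chi\Lam\,\underline\eta\,(\mathrm{Id}-\Pi)\na h^{-1/2}\in\Gamma_1(\Lam),\qquad b\cdot\xi=0 .
\]
Put $b=0$ in all other cases. By Lemma \ref{para},
\[
N=iT_{\ms n}+T_{\ms b}+O(1),\qquad \ms b=\begin{pmatrix}0&b\\0&0\end{pmatrix},
\]
where $\ms n$ is real and linear in $\underline U$, with coefficients in $S(\jx)$.

\smallskip
\textbf{Step 2. The principal part.} We construct a real symmetric $\sigma'\in\Gamma_1(\Lam^{-m_+})$, with $\p_t\sigma'\in\Gamma_0(\Lam^{-m_+})$, such that
\begin{equation}\label{nlsym}
(\sigma+\nu\sigma')(\ell+\nu\ms n)\ \text{ is symmetric for }|\xi|\ge2 .
\end{equation}

Let $n=1$. The off-diagonal entries of $\ell+\nu\ms n$ are obtained from those of $\ell$ by replacing $\sB$ and $\sC$ with $\sB+\nu\underline\eta/h$ and $\sC+\nu\underline\eta/h$. If $b_1=c_1$, take $\sigma'=0$. Otherwise take
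\[
\sigma'=h^{-1}\underline\eta\,\diag(\sigma_1/\sC,\ \sigma_2/\sB).
\]
This symbol has the required size by \eqref{jm}.

Let $n=2$, so that $m\ge0$. For $|\xi|\ge1$, the matrix $\ell/(\jx\Lam^m)$ stays in a compact set of real matrices with three distinct real eigenvalues. Its perturbation $\nu\ms n/(\jx\Lam^m)$ is real and lies in $\nu\Gamma_1(\Lam^{-m})$. So for $\e\le\e_0(K)$, the eigenvalues $\omega_l$ of $\ell+\nu\ms n$ are real and simple. Its spectral projections $\pi_l$ are real and depend smoothly on the normalized matrix.

The matrix $\sum_l\pi_l^T\sigma\pi_l$ equals $\sigma$ when $\underline U=0$, because $\sigma\ell$ is symmetric. Its product with $\ell+\nu\ms n$ is the symmetric matrix $\sum_l\omega_l\pi_l^T\sigma\pi_l$. By Taylor's formula,
\[
\sigma'=\nu^{-1}\chi\Bigl(\sum_l\pi_l^T\sigma\pi_l-\sigma\Bigr)
\]
has the required properties.

\smallskip
\textbf{Step 3. The term $\ms b$.} If $b=0$, put $\sigma''=0$. Otherwise the upper right block of $\ell$ is $\ell_1\xi$, with $\ell_1\sim\Lam$. Put
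\[
\sigma''=\diag\Bigl(\frac{i\sigma_1}{\ell_1|\xi|^2}(b\xi^T-\xi b^T),\ 0\Bigr)\in\Gamma_1(\jx^{-1}).
\]
This symbol is Hermitian. Since $b\cdot\xi=0$, it satisfies $i\sigma''\ell+\sigma\ms b=0$.

\smallskip
\textbf{Step 4. The energy inequality.} Let $\cS=\Sigma+\nu\re T_{\sigma'+\sigma''}$. For $\e\le\e_0(K)$ we have $\frac12\Sigma\le\cS\le2\Sigma$ and $\|\p_t\cS\|_{L^2\to L^2}\lesssim\nu$. Lemma \ref{para}, \eqref{Lell} and Step 3 give
\[
\cS(L+\nu N)=\Sigma L+i\nu\,T_{\sigma\ms n+\sigma'\ell+\nu\sigma'\ms n}+\nu\,O(1).
\]
The additional term allowed in Definition \ref{good}(b) is harmless here. Indeed, when $c_1=0$ we have $n=\alpha=\kappa=1$ and $|j|\le1$, so $N=O(\jx\Lam^{-1})$ and $\nu N=O(1)$.

The symbol $\sigma\ms n+\sigma'\ell+\nu\sigma'\ms n$ belongs to $\Gamma_1(\jx)$. By \eqref{nlsym}, it is real symmetric for $|\xi|\ge2$. Hence $\re\bigl(\cS(L+\nu N)\bigr)\ge-C_K\nu$. Gronwall's lemma applied to $(\cS u\,|\,u)_{L^2}$, with $u=W(D)U$, gives \eqref{linest}.
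\end{proof}

\subsection{The proof of Theorem \ref{T1}}

\begin{prop}\label{exist}
Let $\Lam_\sharp$ be $\Lam$ or $\Lam_*$. Assume that $w\Lam_\sharp^l$ is good for every integer $l$, and that for $i=1,2$,
\begin{equation}\label{W}
\langle\xi'\rangle^{n+1}\Lam(\xi')^{m_+}\,w_i(\xi)\lesssim w_i(\xi')\min\bigl(w_1(\xi'),w_2(\xi')\bigr)\qquad\text{for }|\xi|\le|\xi'| .
\end{equation}
Then the conclusion of Theorem \ref{T1} holds with $\cH=\cH(w)$.
\end{prop}

\begin{proof}
Put $\cH_l=\cH(w\Lam_\sharp^l)$. Taking $\xi=\xi'$ in \eqref{W} gives
\begin{equation}\label{Wlow}
w_i\gtrsim\jx^{n+1}\Lam^{m_+}.
\end{equation}
For fixed $\e$, therefore, $\cH_l=(H^{s_1+l})^n\times H^{s_2+l}$ with $s_1,s_2\ge n+1$.

\smallskip
\textbf{Step 1. The linear problem.} We show that \eqref{lin} is well-posed in $\cH_l$ for $l=0,-1$. Add $\varkappa\langle D\rangle^4U$ to its left side, with $0<\varkappa\le\nu$. The other terms have order at most three, so the new problem is parabolic. It has $H^\infty$ solutions for $H^\infty$ data.

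The commutator $[\cS,\langle D\rangle^2]$ is $O(\jx)$. Hence
\[
\re(\cS\langle D\rangle^4u\,|\,u)_{L^2}\ge c\|u\|_{H^2}^2-C_K\|u\|_{H^2}\|u\|_{H^1}\ge-C_K'\|u\|_{L^2}^2 .
\]
So \eqref{linest} holds in $\cH_{l+4}$, uniformly in $\varkappa$. A weak limit as $\varkappa\to0$ solves \eqref{lin}. By density and \eqref{linest}, data $U(0)\in\cH_l$ and $G\in L^1_t\cH_l$ give a solution in $C_t\cH_l$ that satisfies \eqref{linest}. It is unique, by \eqref{linest} in $\cH_{l-4}$.

\smallskip
\textbf{Step 2. Uniform bounds.} By \eqref{W} and Lemma \ref{para}(2), the remainders coming from $F'$ are bounded in $H(w_1)$ by $C\|U\|_\cH^2$. The same bound holds for $\Rem(\eta,\eta)$ and $\Rem(\eta,V)$ in $H(w_2\jx)$. Using \eqref{jm}, and $j\le1$ when $n=2$, we obtain
\[
\|\cR(U)\|_\cH\lesssim\|U\|_\cH^2 .
\]
Let $U^0=0$. Let $U^{p+1}$ solve \eqref{lin} with $\underline U=U^p$, $G=\cR(U^p)$ and initial value $U_0$. Put $\rho=\|U_0\|_\cH\le R$. We claim that, on $[0,T/\e]$,
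\[
\|U^p\|_\cH\le3C_0\rho,\qquad \|U^p\|_{W^{1,\infty}}+\|\p_tU^p\|_{L^\infty}\le K:=C_1R+1,
\]
for a constant $C_1$ independent of $R$.

Assume this for $p$. If $T=T(R)$ is small, \eqref{linest} gives
\[
\|U^{p+1}\|_\cH\le C_0e^{C_KT}(\rho+CT\rho^2)\le3C_0\rho .
\]
The equation, \eqref{Lell}, \eqref{Wlow} and the embedding $H^n\subset L^\infty$ then give
\[
\|U^{p+1}\|_{W^{1,\infty}}+\|\p_tU^{p+1}\|_{L^\infty}\le C_1R+\nu C(K,R).
\]
This is at most $K$ for small $\e$, which proves the claim.

\smallskip
\textbf{Step 3. Convergence and uniqueness.} Fix $\e$. Since $s_i-1>n/2$, the usual paraproduct estimates give, for $U,U',U''$ in a bounded subset of $\cH$,
\[
\|\cN(U-U')U''\|_{\cH_{-1}}+\|\cR(U)-\cR(U')\|_{\cH_{-1}}\le C_\e\|U-U'\|_{\cH_{-1}} .
\]
By \eqref{linest} in $\cH_{-1}$,
\[
\|(U^{p+1}-U^p)(t)\|_{\cH_{-1}}\le C_\e\int_0^t\|U^p-U^{p-1}\|_{\cH_{-1}}\,dt' .
\]
So $U^p$ converges in $C([0,T/\e];\cH_{-1})$. The limit $U$ solves \eqref{paralin} and satisfies the bounds of Step 2. Step 1, with $\underline U=U$ and $G=\cR(U)$, shows that $U\in C([0,T/\e];\cH)$. The same difference estimate, with $\underline U=U$, gives uniqueness.
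\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $m=j\ge0$. All defects vanish, because $d_1=0$ and $c_1\ne0$ force $\mu=1$, hence $d_2=0$. By Proposition \ref{linsym}, the weight $\jx^s\Lam^r$ is good for every real $r$.

Take $w=\jx^s\Lam^k$. Then $w_1$ and $w_2$ are nondecreasing in $|\xi|$ and at least $\jx^{n+1}\Lam^m$, so \eqref{W} holds. The norm of $\cH(w)$ is uniformly equivalent to that of $(X^s_{\e^{k+j}})^n\times X^s_{\e^k}$. Proposition \ref{exist}, with $\Lam_\sharp=\Lam$, gives the result. Only finitely many symbol seminorms have been used, which gives the stated dependence on $h$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $n=1$ and \eqref{N} holds. We first extend Proposition \ref{linsym} to the cases $c_1=0$ and $c_1>0$.

\subsection{The case $c_1=0$}\label{c0}

Here $\alpha=\kappa=1$, $m<0$ and $e_b=-e_c$. Replace $\cC$ by $\sqrt h\p_x$. If $b_1=0$, replace $\cB$ by $\sqrt h\p_x$ as well. Set the discarded coefficients equal to zero in $Q$.

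The proofs of Lemma \ref{symb}, Lemma \ref{transport} and Proposition \ref{linsym} apply unchanged to this reduced system, with $J_1=1$. They give symbols $\ms x,\ms y,\ms s_1,\ms s_2$, a weight $w=\jx^s\Lam^{q_0-s-j/2}$, and a coercive energy whose error lies in $\nu S(w_1w_2)$.

Now restore the discarded terms. We have
\[
\cG[0,p_2,p_3,p_4]=\sqrt h\p_x+\nu\bigl((p_2+p_3)h^{3/2}h'\p_x^2+f(x)\p_x\bigr)
\]
with $f$ real. Hence $X=\Op(i\ms x+\nu\ms x')$ and $Y=\Op(i\ms y+\nu\ms y')$, where
\[
\ms x'\in S_\R(\jx^2\Lam^{m-j}),\quad \ms y'\in S_\R(\jx^2\Lam^{m+j}),\qquad
\ms x'_0=-e_bhh'\xi\,\ms x_0,\quad \ms y_0'=e_chh'\xi\,\ms y_0 .
\]
If $b_1=0$, then $m=-2$ and $j=0$, so $\nu\ms x',\nu\ms y'\in S(1)$. If $b_1<0$, then $j=-1$, $\ms x'=0$ and $e_c=0$, so $\ms y'\in S(\jx\Lam^{-2})$. In both cases \eqref{Lell} holds.

The error in \eqref{err} acquires the term $\ms e'=-i\nu(\ms s_1\#\ms x'-\ms y'\#\ms s_2)$. Its principal part vanishes because $e_b=-e_c$. By Lemma \ref{calc}(1),
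\[
\re\ms e'\in\nu S(w_1w_2\jx\Lam^m),\qquad \im\ms e'\in\nu S(w_1w_2).
\]
Add to $\ms s_1$ the real symbol $\tau=-\chi\,\re\ms e'/\ms x_0\in\nu S(w_1^2)$. Both $\ms e'+\tau\#\ms x$ and $\tau\#\nu\ms x'$ lie in $\nu S(w_1w_2)$. The energy remains coercive for small $\nu$. So $w$ is good.

\subsection{The case $b_1=c_1>0$}

Here $m\ge0$, and $\ms c$ has a simple zero at $z_0=1/b_1$, with $\ms c'(z_0)<0$. Put
\[
\omega=\sqrt h\,\ms c\,\xi,\qquad \varsigma(x)=\langle x\rangle^{-1-\varrho}.
\]
With the notation of the proof of Lemma \ref{transport}, let $\chi_1$ be a smooth real cutoff that is a function of $I$ for $z\in O_1$ and vanishes for $z\notin O_1$. We take it equal to $1$ near $z_0$. We also take its support so close to $z_0$ that $\p_\xi\omega=\sqrt h(\ms c+2z\ms c')\le-c<0$ there. Then $\{\omega,\chi_1\}=0$, and $|\xi|\sim\delta^{-1}$ on the support of $\chi_1$.

\smallskip
\textbf{Step 1. The remaining error.} Follow the proof of Proposition \ref{linsym}. Its Step 1 is unchanged, and $\tau_1=0$ because $n=1$. Multiply $\tau_2$ by $1-\chi_1^2$, which avoids the zero of $\ms p$. We obtain a coercive energy. Its error is $\chi_1^2\re\ms e$ modulo $\nu S(w_1w_2)$, where $\ms e$ is the symbol in \eqref{step1}.

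Consider the region $|\xi|\sim\delta^{-1}$. There, up to a power of $\delta$, the symbols of $\cA,\cB,\cC,\cD$ and the first approximations $\ms s_i$ have the form $\sum_l\delta^l\ms f^{(l)}$. Each $\ms f^{(l)}$ is a combination of products of derivatives of $h$ of total order $l$, with coefficients smooth in $(h,\delta\xi)$. Composition and inversion preserve asymptotic expansions of this form.

By \eqref{step1}, the terms $l=0,1$ in the expansion of $\ms e$ vanish. The term $l=2$ contains a factor $h''$ or $h'^2$. Hence $|\ms e|\lesssim\delta w_1w_2(\varsigma+\delta)$ on the support of $\chi_1$. For solutions of $\p_tu+Lu=0$, it follows that
\begin{equation}\label{rest}
\frac d{dt}(\Sigma u\,|\,u)_{L^2}\le\delta(\Op(\ms k_1)u\,|\,u)_{L^2}+C\nu\|u\|_{L^2}^2,\qquad |\ms k_1|\lesssim\chi_1^2(\varsigma+\delta),
\end{equation}
with $\ms k_1\in S(1)$ Hermitian.

\smallskip
\textbf{Step 2. A positive commutator.} Let $\ms P=\diag(\Lam^{-j}\vartheta^{-1},1)$, which is elliptic in $S(1)$, and let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\ms P\ell=\omega J\ms P$. Hence
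\[
\Op(\ms P)L=\Op(i\omega J+\ms q)\Op(\ms P)+O(\Lam^m\jx^{-1}),\qquad \ms q\in S(\Lam^m).
\]
By the expansions of Step 1, $|\ms q|\lesssim\varsigma+\delta$ on the support of $\chi_1$. Since $\{\omega,\chi_1\}=0$, the function $v=\Op(\chi_1)\Op(\ms P)u$ satisfies
\[
\|\p_tv+\Op(i\omega J+\ms q)v\|_{L^2}\lesssim\delta\|u\|_{L^2}.
\]
Let $\phi(x)=\exp\bigl(K_1\int_{-\infty}^x\varsigma\bigr)$, which belongs to $C_b^\infty$. By \eqref{moyal},
\begin{equation}\label{virial}
\frac d{dt}(\phi Jv\,|\,v)_{L^2}\le(\Op(\ms k_2)u\,|\,u)_{L^2}+C\delta\|u\|_{L^2}^2,
\end{equation}
where
\[
\ms k_2=\chi_1^2\,\ms P\bigl(\phi'\p_\xi\omega-\phi(J\ms q+\ms q^*J)\bigr)\ms P .
\]
For $K_1$ large, $\ms k_2\le\chi_1^2(-\varsigma+C\delta)$. Then, for $K_2$ large, $\ms k=\ms k_1+K_2\ms k_2\le C\delta$. The symbol $\delta^{-1}\ms k$ lies in $S(\jx)$ and is bounded above. So the sharp G{\aa}rding inequality gives $\Op\ms k\le C\delta$.

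By \eqref{rest} and \eqref{virial}, the time derivative of
\[
(\Sigma u\,|\,u)_{L^2}+K_2\delta\,(\phi Jv\,|\,v)_{L^2}
\]
is at most $C\nu\|u\|_{L^2}^2$. The symbol of the added term lies in $\delta S(\Lam^{-1})\subset S(\jx^{-1})$, and the term does not affect coercivity for small $\delta$. Thus $\jx^s\Lam^r$ is good for every integer $s\ge2$ and every real $r$.

\subsection{The proof of Theorem \ref{T2}}

Suppose first that $m\ge0$. Then $c_1\ne0$, and all the weights $\jx^s\Lam^r$ are good. For $s,k\ge2$, the weight $w=\jx^s\Lam^k$ satisfies \eqref{W}, because $m\le2$ and $m-j\le2$. Proposition \ref{exist} gives the second assertion of the theorem, and (LT) follows.

Suppose now that $m<0$. For every integer $s\ge2$, the weight $w^\flat=\jx^s\Lam^{q_0-s-j/2}$ is good. By \eqref{Lell}, the corresponding operator $L$ lies in $\delta^{-1}\Op S(1)$.

Let $Z=1+\delta^3\p_x$. Then $Z^{-1}\in\Op S(1)$ and $[Z,\Op\ms f]=\delta^3\Op(\p_x\ms f)$. By induction,
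\[
Z^lLZ^{-l}-L\in\nu\Op S(1)\qquad\text{for every integer }l .
\]
The scalar multiplier $\mathcal U=Z^l\Lam_*(D)^{-l}$ is unitary and has its symbol in $S(1)$. So $w^\flat\Lam_*^l$ is good, with the symmetrizer $\mathcal U^*\Sigma\,\mathcal U$.

Take $w=w^\flat\Lam_*^s$. Then $w_i=\ms v^s\Lam^{q_0\pm j/2}$, where $\ms v=\jx\Lam^{-1}\Lam_*$. We have
\[
\ms v\sim\jx\ \ (|\xi|\le\delta^{-1}),\qquad \ms v\sim\delta^{-1}\ \ (\delta^{-1}\le|\xi|\le\delta^{-3}),\qquad \ms v\sim\delta^2|\xi|\ \ (|\xi|\ge\delta^{-3}).
\]
Thus $\ms v$ is comparable to a nondecreasing function of $|\xi|$, and $\jx^{1/3}\lesssim\ms v\lesssim\jx$. Since $q_0$ does not depend on $s$, condition \eqref{W} holds for large $s$. Moreover $H^{s'}\subset\cH(w)\subset H^2$ uniformly in $\e$, for some $s'$. Proposition \ref{exist}, with $\Lam_\sharp=\Lam_*$, gives (LT). \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Reduction to the adjoint system}

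For $\Psi=(\Psi_1,\Psi_2)$, put
\[
\mathcal M\Psi=(\cA^*\Psi_1,\ \cD^*\Psi_2),\qquad
\cE\Psi=\bigl(\cA^*\p_t\Psi_1-\cC\Psi_2,\ \ \cD^*\p_t\Psi_2+\cB^*\Psi_1\bigr).
\]

\begin{lemma}\label{dual}
Assume {\rm(LT)}, and let $T$ correspond to $R=1$. Let $\Psi$ be smooth on $[-t_1,0]\times\R^n$ and compactly supported in $x$, with $t_1\le T/\e$. Then, for small $\e$,
\begin{equation}\label{dualest}
\|\mathcal M\Psi(0)\|_{H^{-s}}\lesssim\|\Psi(-t_1)\|_{L^2}+\int_{-t_1}^0\|\cE\Psi\|_{L^2}\,dt .
\end{equation}
If $n=2$ and $h=h(x_1)$, then \eqref{dualest} also holds for the one-dimensional system over $h$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is real. Let $\|U_0\|_{H^s}=1$, and let $U$ be a solution given by (LT) for the initial value $\rho U_0$. For fixed $\e$ and $\Psi$,
\[
\frac d{dt}\bigl(U(t)\,|\,\mathcal M\Psi(-t)\bigr)_{L^2}=-\bigl(U(t)\,|\,(\cE\Psi)(-t)\bigr)_{L^2}+O(\rho^2).
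\]
Integrate over $[0,t_1]$ and use $\|\mathcal M\Psi\|_{H^{-2}}\lesssim\|\Psi\|_{L^2}$. Then divide by $\rho$ and let $\rho\to0$. This gives \eqref{dualest}.

For the last claim, take a one-dimensional $\Psi$ and a one-dimensional test function. Give them zero transverse velocity, and multiply them by $l^{-1/2}\phi(x_2/l)$, where $\phi\in C_c^\infty$ and $\|\phi\|_{L^2}=1$. Apply \eqref{dualest} and let $l\to\infty$.
\end{proof}

In the next lemma, either $r=x\in\R$, or $r=|x|$ and vectors are written in the polar frame. We consider substitutions
\begin{equation}\label{subst}
\Psi=e^{i\Phi}\bigl(\delta^{k_1}\psi_1,\ \psi_2\bigr)(\tau,r),\qquad \tau=\delta^{-k_2}t,\quad k_2\ge0,
\end{equation}
where the phase $\Phi(x)$ is real and its derivatives are $O(\delta^{-2})$.

\begin{lemma}\label{wkb}
Let $\delta\to0$ along a sequence. Suppose that, for $r$ near $r_0$, the substitution \eqref{subst} turns $\cE\Psi$ into a finite sum
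\[
\sum_{l\ge0}\delta^l(M_l\p_\tau+L_l)\psi,
\]
up to the factor $e^{i\Phi}$ and a power of $\delta$ in each component. Here $M_l,L_l$ are differential operators in $r$, independent of $\delta$. Suppose that $M_0,L_0$ are smooth matrices, that $M_0$ is invertible, and that $-M_0^{-1}L_0$ has at $r_0$ a simple eigenvalue with positive real part. Then \eqref{dualest} fails.
\end{lemma}

\begin{proof}
Near $r_0$, let $\lambda(r)$ be this eigenvalue, with $\re\lambda\ge c>0$. Let $p_0(r)$ be a smooth eigenvector multiplied by a cutoff function. We look for
\[
\psi=e^{\lambda(r)\tau}\sum_{l<N}\delta^lp_l(\tau,r).
\]
The equation at order $\delta^l$ reads $(\p_\tau+\lambda+M_0^{-1}L_0)p_l=f_l$, where $f_l$ is determined by $p_0,\dots,p_{l-1}$. By induction, $f_l$ is a polynomial in $\tau$, supported in $\operatorname{supp}p_0$. There is a solution $p_l$ of the same kind. To find it, integrate in $\tau$ on the kernel of $\lambda+M_0^{-1}L_0$, and use a finite Neumann series on the complementary invariant subspace.

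Use the interval $-K|\log\delta|\le\tau\le0$, which is allowed for small $\delta$. At $\tau=0$ we have $\psi=p_0+O(\delta)$. Testing one component against $e^{i\Phi}$ times a fixed function gives $\|\mathcal M\Psi(0)\|_{H^{-s}}\gtrsim\delta^{C}$. The right side of \eqref{dualest} is
\[
O\bigl(\delta^{-C}|\log\delta|^{C_N}(\delta^{cK}+\delta^N)\bigr).
\]
The exponent $C$ does not depend on $K$ or $N$. Taking $K$ and $N$ large contradicts \eqref{dualest}.
\end{proof}

\subsection{The proof of Theorem \ref{T3}(1)}

By Lemma \ref{dual}, it suffices to contradict \eqref{dualest} for $n=1$. Call the list $(e_a,e_b,e_c,e_d)$ \emph{balanced} if changing all its signs gives a permutation of it.

\smallskip
\textbf{Step 1. Unbalanced defects.} Let $h$ be nonconstant. In \eqref{subst}, take
\[
\Phi=\zeta x/\nu\quad(\zeta\ne0),\qquad k_1=\alpha+\beta-\gamma-\kappa,\qquad k_2=m+2 .
\]
With $\zeta'=hh'\zeta$, the leading system is
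\[
\hat A\,\p_\tau\psi_1=i\zeta\sqrt h\,\hat C\psi_2,\qquad \hat D\,\p_\tau\psi_2=i\zeta\sqrt h\,\hat B\psi_1 .
\]
Here $\hat A,\hat B,\hat C,\hat D$ equal $h^2\zeta^2$ times $a_1,-b_1,-c_1,d_1$ respectively, whenever that coefficient is nonzero. Otherwise they equal $1+ie_a\zeta'$, $1-ie_b\zeta'$, $1-ie_c\zeta'$ and $1+ie_d\zeta'$ respectively.

The eigenvalues $\pm\lambda$ satisfy $\lambda^2=-h\zeta^2\hat B\hat C/(\hat A\hat D)$. This is a nonzero real multiple of
\[
(1-ie_a\zeta')(1-ie_b\zeta')(1-ie_c\zeta')(1-ie_d\zeta').
\]
The product is real for all real $\zeta'$ only if the defects are balanced. If they are not, choose a point where $h'\ne0$, and then $\zeta$ such that $\lambda^2\notin\R$ there. One of $\pm\lambda$ has positive real part, and Lemma \ref{wkb} applies.

\smallskip
\textbf{Step 2. Balanced defects.} Suppose that the defects are balanced and that \eqref{N} fails. If $e_a\ne0$, then $\theta<1$ and $\lambda_1=1$, so $b_1=c_1>0$. The other three defects then vanish, which contradicts balance. So $e_a=0$. Exactly two of $e_b,e_c,e_d$ are then nonzero, and they are opposite.

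If $\theta^2\ne1/3$, then $e_d=0$, so $e_b=-e_c\ne0$. This gives $b_1=c_1=0$ and $\theta<1$. Then $a_1d_1>0$ and \eqref{N} holds, contrary to our assumption.

So $\theta^2=1/3$, and $e_c+e_d=2\theta-2\ne0$. It follows that $e_b=2(1-\theta)$ and $e_ce_d=0$. This leaves the two points
\[
\lambda_1=0,\qquad\lambda_2=1,\qquad\theta=1/\sqrt3,\qquad\mu\in\{1,\ \sqrt3-2\}.
\]
At both points, $a_1=2/3$, $a_2=b_1=b_3=c_1=d_1=0$, $e_b>0$ and $c_3<0$. At the first, $(e_c,e_d)=(-e_b,0)$. At the second, $(e_c,e_d)=(0,-e_b)$.

\smallskip
\textbf{Step 3. The two remaining points.} Let $h=1+x^2/2$ near $0$. For $x=\nu e^y$ with $y\le0$, put
\[
\Psi=x^{i/\nu}\bigl(\delta x\,\psi_1,\ \psi_2\bigr)(\tau,y),\qquad \tau=t/\delta .
\]
Conjugation by $x^{i/\nu}$ turns $\nu x\p_x$ into $\ms E=i+\nu\p_y$. Multiply the two components of $\cE\Psi=0$ by $\nu x^{1-i/\nu}$ and $\delta x^{-i/\nu}$ respectively. We obtain
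\begin{equation}\label{euler}
\begin{aligned}
-a_1\ms E(\ms E+\nu)\,\p_\tau\psi_1&=(1-e_c\ms E+\nu c_3)\,\ms E\,\psi_2+\cdots,\\
(1+e_d\ms E)\,\p_\tau\psi_2&=(1-e_b\ms E-\nu e_b)(\ms E+\nu)\,\psi_1+\cdots .
\end{aligned}
\end{equation}
The omitted terms act on $\psi$ and $\p_\tau\psi$. They are polynomials in $\ms E$ and $\nu$, whose coefficients are smooth functions of $x^2=\nu^2e^{2y}$ vanishing at $x=0$. So the system has an expansion $\sum_l\nu^l(M_l\p_\tau+L_l)$ to any order, with coefficients in $C_b^\infty(y\le0)$. The terms $l=0,1$ can be read from \eqref{euler} and have constant coefficients.

Treating $\p_y$ as a number, the eigenvalues of \eqref{euler} satisfy
\[
\lambda^2=-\frac{(1-e_c\ms E+\nu c_3)(1-e_b\ms E-\nu e_b)}{a_1(1+e_d\ms E)} .
\]
Thus $\lambda=i\omega_0+\nu(\kappa_1\p_y+\kappa_0)+O(\nu^2)$, where $\omega_0$ is real and nonzero and can be given either sign. Expanding, we find
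\[
\bigl(\kappa_1,\ \re\kappa_0-\tfrac12\kappa_1\bigr)=\frac{\omega_0e_b}{1+e_b^2}\times
\begin{cases}(e_b,\ c_3/2)&\text{at the first point},\\ (0,\ e_b/2)&\text{at the second point}.\end{cases}
\]
Choose $\omega_0<0$ at the first point and $\omega_0>0$ at the second. In both cases $\kappa_1\le0$ and $c:=\re\kappa_0-\kappa_1/2>0$.

Let $v$ span the kernel of $i\omega_0M_0+L_0$. Both its components are nonzero. Fix a nonzero $\phi\in C_c^\infty(-1,0)$. With $\tau'=\nu\tau\le0$, we look for
\[
\psi=e^{i\omega_0\tau}\sum_{l\le N}\nu^lp_l(\tau',y),\qquad p_0=e^{\kappa_0\tau'}\phi(y+\kappa_1\tau')\,v .
\]
The equation at order $\nu^l$ determines $p_l$ modulo $v$. Since the eigenvalue $i\omega_0$ is simple, the solvability condition at order $\nu^{l+1}$ is an equation
\[
(\p_{\tau'}-\kappa_1\p_y-\kappa_0)\phi_l=f_l
\]
for the component $\phi_l$ of $p_l$ along $v$. Here $f_0=0$, and $f_l$ is determined by the previous terms. For $l\ge1$ we solve it with $\phi_l=0$ at $\tau'=0$.

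By induction, $p_l$ is supported in $-1\le y+\kappa_1\tau'\le0$, which lies in $y\le0$. It and its derivatives are bounded by $e^{\tau'\re\kappa_0}$ times a power of $1+|\tau'|$.

Use the interval $-K|\log\delta|\le\tau'\le0$. Its length in $t$ is $t_1=K|\log\delta|/\delta\ll1/\e$. As in Lemma \ref{wkb}, $\|\mathcal M\Psi(0)\|_{H^{-s}}\gtrsim\delta^C$ with $C$ independent of $K$ and $N$. Since $dx=\nu e^y\,dy$,
\[
\|\Psi(-t_1)\|_{L^2}\lesssim\delta^{cK},\qquad \int_{-t_1}^0\|\cE\Psi\|_{L^2}\,dt\lesssim\delta^{2N-C'(K+1)},
\]
where $C'$ is also independent of $K$ and $N$. Taking $K$ large, and then $N$ large, contradicts \eqref{dualest}. \qed

\subsection{The proof of Theorem \ref{T3}(2)}

Use polar coordinates $(r,\varphi)$, with frame $(e_r,e_\varphi)$, on the annulus where $h=r$. Let $l\to\infty$ through the integers, and define $\delta$ by $\nu b_1l^2=1$. In \eqref{subst}, take $\Phi=l\varphi$ and $k_1=k_2=0$. The conjugated operators are then polynomials in $\delta$.

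For $\eta=e^{il\varphi}\psi(r)$, the choice of $\delta$ gives
\[
\eta+\nu b_1\na\cdot(r^2\na\eta)=\nu b_1e^{il\varphi}r^{-1}(r^3\psi')' .
\]
The gradient of this function is $O(\delta)$. So the only term of size one in $\cG[b_1,p_2,p_3,p_4]\eta$ is the term with $p_3$:
\[
e^{-il\varphi}\,\cG[b_1,p_2,p_3,p_4]\,\eta=-\frac{p_3}{b_1\sqrt r}\,\psi\,e_r+O(\delta).
\]
In the same way, $\cA^*$ becomes $\diag(1,1+a_1/b_1)+O(\delta)$ in the polar frame, and $\cD^*$ becomes $1+d_1/b_1+O(\delta)$. With $\psi_1=\psi_re_r+\psi_\varphi e_\varphi$, the leading system is
\[
\p_t\psi_r=\frac{c_3}{b_1\sqrt r}\,\psi_2,\qquad \p_t\psi_\varphi=0,\qquad
\Bigl(1+\frac{d_1}{b_1}\Bigr)\p_t\psi_2=\frac{b_3}{b_1\sqrt r}\,\psi_r .
\]
Since $b_3=b_1/2$, its eigenvalues are $0$ and $\pm\bigl(c_3/(2(b_1+d_1)r)\bigr)^{1/2}$. As $c_3>0$, one of them is simple and positive. Lemmas \ref{dual} and \ref{wkb} show that (LT) fails. \qed

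\begin{thebibliography}{99}

\bibitem{BCS} J. L. Bona, M. Chen and J.-C. Saut, Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media I, \emph{J. Nonlinear Sci.} 12 (2002), 283--318.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, Long wave approximations for water waves, \emph{Arch. Ration. Mech. Anal.} 178 (2005), 373--410.

\bibitem{BM} D. Bresch and G. M\'etivier, Anelastic limits for Euler-type systems, \emph{Appl. Math. Res. Express} (2010), 119--141.

\bibitem{Bu} C. Burtea, New long time existence results for a class of Boussinesq-type systems, \emph{J. Math. Pures Appl.} 106 (2016), 203--236.

\bibitem{Ch} F. Chazel, Influence of bottom topography on long water waves, \emph{ESAIM Math. Model. Numer. Anal.} 41 (2007), 771--799.

\bibitem{Doi} S. Doi, On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions, \emph{J. Math. Kyoto Univ.} 34 (1994), 319--328.

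\bibitem{FM} T. Fradin and B. Melinand, Large-time existence for the gravity water waves equations, arXiv:2611.32994.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} 24 (1957), 627--646.

\bibitem{LSX} Q. Li, J.-C. Saut and L. Xu, Long time existence for a Boussinesq-like system with strong topography variations, arXiv:2507.17282.

\bibitem{LP} F. L{\o}vholt and G. Pedersen, Instabilities of Boussinesq models in non-uniform depth, \emph{Internat. J. Numer. Methods Fluids} 61 (2009), 606--637.

\bibitem{MS} P. A. Madsen and O. R. S{\o}rensen, A new form of the Boussinesq equations with improved linear dispersion characteristics. Part 2, \emph{Coastal Eng.} 18 (1992), 183--204.

\bibitem{MG} B. M\'esognon-Gireau, The Cauchy problem on large time for a Boussinesq--Peregrine equation with large topography variations, arXiv:1512.02429.

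\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, The Cauchy problem on large time for surface-waves-type Boussinesq systems II, \emph{SIAM J. Math. Anal.} 49 (2017), 2321--2386.

\bibitem{SX} J.-C. Saut and L. Xu, The Cauchy problem on large time for surface waves Boussinesq systems, \emph{J. Math. Pures Appl.} 97 (2012), 635--662.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
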